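\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\AAAA}{\mathfrak{A}}
\newcommand{\SSSS}{\mathfrak{S}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Co}{\mathrm{Co}_{\infty}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\intf}[1]{\langle #1\rangle}

\begin{document}

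\title[Automorphism groups of three singular $K3$ surfaces]
{The automorphism groups of three singular $K3$ surfaces, without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada found by computer finite sets of generators of the automorphism groups of three singular $K3$ surfaces with a symplectic action of the alternating group of degree $6$. We give a proof of his theorem that can be checked by hand. For two of the surfaces the proof needs fewer generators, and for all three it gives the abelianization of the automorphism group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a complex $K3$ surface with N\'eron--Severi lattice $S_X$ and transcendental lattice $T_X$. One calls $X$ \emph{singular} when $S_X$ has rank $20$. Such surfaces are classified by their oriented transcendental lattices \cite{SI}. We consider the singular $K3$ surfaces $X_0$, $X_1$, $X_2$ whose transcendental lattices are
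\[
T_0=\begin{bmatrix}6&0\\0&6\end{bmatrix},\qquad
T_1=\begin{bmatrix}2&0\\0&12\end{bmatrix},\qquad
T_2=\begin{bmatrix}2&1\\1&8\end{bmatrix}.
\]

An automorphism of $X$ is \emph{symplectic} if it acts trivially on $H^{2,0}(X)$. It is \emph{purely non-symplectic} if it is non-trivial and the group it generates acts faithfully there. An \emph{Enriques involution} is an involution without fixed points. If a class $h$ with $h^2=2$ has a base-point-free linear system, then the covering involution of the resulting morphism $X\to\P^2$ is called a \emph{double-plane involution}. We write $\Aut(X,a)$ for the stabilizer of a class $a\in S_X$.

Our aim is to prove the following theorem without machine computation.

\begin{theorem}\label{thm:main}
There are ample classes $a_0,a_1,a_2$ on $X_0,X_1,X_2$, of square $20$, $30$, $12$ respectively, with the following properties. For each $k$, the symplectic elements of $\Aut(X_k,a_k)$ form a group isomorphic to $\AAAA_6$.

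{\rm (0)} The group $\Aut(X_0,a_0)$ has order $1440$. It is generated by a purely non-symplectic automorphism of order $4$ and three double-plane involutions. It contains exactly one Enriques involution, which generates its center. These four generators and $9$ further double-plane involutions generate $\Aut(X_0)$.

{\rm (1)} The group $\Aut(X_1,a_1)$ is isomorphic to $\PGL_2(\F_9)$ and is generated by three double-plane involutions. These three, one symplectic involution and $10$ further double-plane involutions generate $\Aut(X_1)$.

{\rm (2)} The group $\Aut(X_2,a_2)$ is isomorphic to $\PGL_2(\F_9)$ and is generated by three double-plane involutions. These three and $7$ further double-plane involutions generate $\Aut(X_2)$.
\end{theorem}

\begin{remark}
The main theorem of Shimada \cite[Theorem 1.2]{Sh} is this statement with $12$, $11$, $7$ in place of $9$, $10$, $7$. It follows on adding redundant double-plane involutions. As in \cite{Sh}, each generator outside $\Aut(X_k,a_k)$ carries a fixed chamber to an adjacent one. We specify the generators by root systems, and do not reproduce the coordinate tables of \cite{Sh}.
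\end{remark}

The smaller numbers are optimal. We put $(n_0,n_1,n_2):=(9,11,7)$.

\begin{corollary}\label{cor:ab}
At least $n_k$ elements must be added to $\Aut(X_k,a_k)$ to generate $\Aut(X_k)$. The abelianizations of $\Aut(X_0)$, $\Aut(X_1)$, $\Aut(X_2)$ are $\Z/4\times(\Z/2)^9$, $(\Z/2)^{12}$, $(\Z/2)^8$.
\end{corollary}

The framework is Borcherds' method \cite{B1,B2}, in which $S_X$ is embedded in the even unimodular hyperbolic lattice of rank $26$. Kondo \cite{Ko} was the first to obtain geometric generators in this way; see also \cite{KK,DK,U}. Shimada \cite{ShAlgo} turned the method into an algorithm, which was run on singular $K3$ surfaces in \cite{Sh,SV}. In \cite{Sh}, a computer lists the $3278$, $1094$ and $478$ walls of three chambers, finds their symmetry groups as groups of $20\times 20$ matrices, and searches for isometries onto the adjacent chambers and then for polarizations of degree $2$. We know of no other proof.

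We replace these computations by three arguments. First, the Dynkin diagrams attached to the three surfaces are obtained from each other by switching a vertex in the Leech lattice. Hence a single group $\AAAA_6\subset M_{24}$ serves for all of them, and its orbits on most walls can be read off from one short table. Second, all the double-plane involutions come from one construction with Niemeier lattices. Third, the few remaining kinds of walls need not be enumerated, because of relations around faces of codimension $2$.

Several ingredients are borrowed. For $X_0$, the diagram and its stabilizer are due to Keum, Oguiso and Zhang \cite{KOZ1}, and our treatment of the group of order $1440$ adapts arguments of \cite{KOZ2}. The switching is that of the regular two-graph on $276$ points \cite{GS}, which is studied in terms of Leech roots in \cite{BM}. Obtaining elliptic fibrations from Niemeier lattices is Nishiyama's method \cite{Nish}, and inversions of elliptic fibrations have been used to cross walls in individual cases, for example in \cite{DK,U}. The relations in codimension $2$ are a geometric form of those of Brink and Howlett \cite{BH}.

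Section~\ref{sec:lattices} collects facts on the Leech lattice, and Section~\ref{sec:Torelli} translates the problem into lattice theory. We describe the chambers and their walls in Section~\ref{sec:Borcherds}, construct the involutions in Section~\ref{sec:invols}, and finish the proofs in Section~\ref{sec:proof}.

\medskip
{\bf Conventions.} Groups act on the left. A \emph{root} is a vector of square $-2$. Root lattices and Niemeier lattices with roots are negative-definite, while the Leech lattice $\Lambda$ is positive-definite. For an even lattice $M$, we write $q_M$ for the discriminant form on $M^\vee/M$ and $W(M)$ for the group generated by the reflections in roots. If $M$ is hyperbolic, $\PPP_M$ is a positive cone and $\OG^+(M)$ is its stabilizer.

\section{Lattices}\label{sec:lattices}

\subsection{Conway chambers}
Let $L$ be the even unimodular lattice of signature $(1,25)$. The mirrors of its roots cut $\PPP_L$ into closed \emph{Conway chambers}, which are permuted transitively by $W(L)$. We fix one of them, $\CCC$. Conway's theorem \cite{Co} says the following. The simple roots of $\CCC$ are indexed by the points $x\in\Lambda$, with
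\[
\intf{r_x,r_y}=\tfrac12\,|x-y|^2-2 .
\]
The stabilizer of $\CCC$ is the group $\Co$ of affine isometries of $\Lambda$. It fixes an isotropic vector $w\in L$ in the closure of $\CCC$ such that $\intf{w,r_x}=1$ for all $x$.

We identify $x$ with $r_x$ and view $\Lambda$ as a Coxeter diagram. Two points are \emph{unjoined} or \emph{joined} when their squared distance is $4$ or $6$, respectively. A \emph{Dynkin diagram} is a finite disjoint union of diagrams of type $ADE$. We use the following standard property of reflection groups.
\begin{itemize}
\item[$(*)$] For $p\in\PPP_L$, the roots orthogonal to $p$ form a finite root system. Sending a Conway chamber to the set of its simple roots orthogonal to $p$ is a bijection from the Conway chambers containing $p$ to the bases of this root system.
\end{itemize}

For a non-empty Dynkin diagram $K\subset\Lambda$, let $\delta_K$ be half the sum of its positive roots, and put
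\[
p_K:=w+\delta_K .
\]
Then $\intf{p_K,r_x}=0$ for $x\in K$, and $\intf{p_K,r_x}\ge1$ for $x\notin K$. Moreover $p_K^2=-\delta_K^2>0$. Thus $p_K\in\CCC$, and $K$ is a base of the roots orthogonal to $p_K$.

\subsection{The Golay code}
The facts quoted in this subsection are in \cite[Chapters 10, 11]{CS}. Let $\Omega$ be the set of $24$ coordinates of the Golay code. Any five points lie in a unique octad, and distinct octads meet in $0$, $2$ or $4$ points. We fix a partition
\[
\Omega=\{1,2,3\}\sqcup\OOO\sqcup\QQQ
\quad\text{such that $B:=\{2,3\}\cup\OOO$ is an octad.}
\]
The stabilizer in $M_{24}$ of $B$ and the point $1$ acts faithfully on $B$ as $\AAAA_8$. Let $\AAAA\cong\AAAA_6$ be its subgroup fixing $2$ and $3$.

The octads containing $\{1,2,3\}$ give the lines of a projective plane of order $4$ on $\OOO\cup\QQQ$. There are $15$ \emph{secants}, which meet $\OOO$ in two points, and $6$ \emph{external lines}, which miss $\OOO$. By means of the secants through them, the points of $\QQQ$ correspond to the $15$ partitions of $\OOO$ into three pairs. They also correspond to the pairs of external lines. The group $\AAAA$ acts on the external lines as the alternating group, and the stabilizer $\PSL_2(\F_5)$ of an external line is transitive on $\OOO$.

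We write $[I;n]$ for the set of octads $F$ with $F\cap\{1,2,3\}=I$ and $|F\cap\OOO|=n$.

\begin{lemma}\label{lem:Golay}
The group $\AAAA$ is transitive on each of the following sets:
\begin{itemize}
\item[(a)] the secants with a marked point of $\OOO$; the secants with a marked point of $\QQQ$; the external lines with a marked point;
\item[(b)] the octads in $[12;3]$ with a marked point of $\QQQ$; likewise for $[13;3]$;
\item[(c)] $[23;0]$; $[13;1]$; $[3;1]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) These sets correspond to the ordered pairs in $\OOO$, the involutions of $\AAAA$, and the ordered pairs of external lines.

(b) Such an octad is determined by its three points in $\OOO$, and $\AAAA$ is transitive on triples. A $3$-cycle on the triple preserves no partition of $\OOO$ into pairs. So it permutes the three points of the octad in $\QQQ$ cyclically.

(c) Of the $77$ octads through $2$ and $3$, one is $B$, and $15\cdot4$ meet $B$ in four points. Six of the other $16$ form $[123;0]$, so $[23;0]$ has $10$ members. An element of order $5$ fixes no point of $\QQQ$, hence no $6$-subset of $\QQQ$. As $\AAAA$ has no subgroup of index $5$, it is transitive on $[23;0]$. The stabilizer has order $36$, and so it is transitive on $\OOO$.

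It follows that, for $o\in\OOO$, the subgroup of $\AAAA_8$ fixing $2,3,o$ is transitive on $[123;0]$ and on $[23;0]$. An element of $\AAAA_8$ that fixes $3$ and interchanges $2$ and $o$ normalizes this subgroup. It carries these two sets onto the sets of members of $[13;1]$ and of $[3;1]$ that contain $o$. This proves (c).
\end{proof}

The Leech lattice consists of the $x\in\Z^\Omega$ such that all $x_i$ have the same parity $\epsilon$, $\sum x_i\equiv4\epsilon \bmod 8$, and the positions of each residue modulo $4$ form a codeword. The inner product is $x\cdot y=\frac18\sum x_iy_i$. The vectors of norm $4$ have the shapes $(\pm4^2,0^{22})$, $(\pm2^8,0^{16})$ and $(\pm3,\pm1^{23})$. We write vectors in three blocks, following the partition of $\Omega$.

\subsection{Three diagrams}
Consider the following vectors, all fixed by $\AAAA$:
\begin{gather*}
c=(3,3,3\mid -1^6\mid -1^{15}),\qquad u_4=(0,2,2\mid -2^6\mid 0),\\
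u_1=(0,4,4\mid0\mid0),\qquad u_2=(4,0,4\mid0\mid0),\qquad u_3=(4,4,0\mid0\mid0).
\end{gather*}
We put $\bar u_i:=c-u_i$ and define three Dynkin diagrams in $\Lambda$. Each component is listed in the order of its path.
\[
\begin{array}{ll}
J_0:=\{0,c\}\sqcup\{u_1,\bar u_4\}\sqcup\{u_2\}\sqcup\{u_3\} &\text{of type } 2A_2+2A_1,\\
J_1:=\{0,c\}\sqcup\{u_2,u_4,u_3\}\sqcup\{u_1\} &\text{of type } A_3+A_2+A_1,\\
J_2:=\{0,c\}\sqcup\{u_1,\bar u_2,u_3,u_4\} &\text{of type } A_4+A_2.
\end{array}
\]

We recall the classical description of the McLaughlin group; see \cite[Chapter 10]{CS}, \cite{Atlas} and \cite{BvM}. The group $\Co$ is transitive on the ordered diagrams $A_2+A_1$ in $\Lambda$, that is, on the triangles with squared sides $6,4,4$. The pointwise stabilizer is $\mathrm{McL}$, of order $898128000$. The points unjoined to all three vertices form the McLaughlin graph, with $275$ vertices and valency $112$, on which $\mathrm{McL}$ is transitive. The stabilizer of a vertex acts on its neighbors with rank $3$: each neighbor is joined to $30$ of the others and unjoined to $81$.

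\begin{proposition}\label{prop:J}
For each $k$, the group $\Co$ is transitive on the embeddings of the diagram $J_k$ into $\Lambda$, and the pointwise stabilizer of $J_k$ is $\AAAA$.
\end{proposition}

\begin{proof}
An embedding of $J_1$ consists of an ordered $A_2+A_1$ and an ordered path $A_3$ in its McLaughlin graph. Hence the action is transitive. The stabilizer contains $\AAAA$ and has order $898128000/(275\cdot112\cdot81)=360$.

Suppose that $y,z$ are joined and that $u,v$ are unjoined to both. Then $\bar u:=y+z-u$ is unjoined to both, and
\[
|u-v|^2+|\bar u-v|^2=10 .
\]
So replacing $u$ by $\bar u$ interchanges ``joined to $v$'' and ``unjoined to $v$''. Switching the image of $u_4$, or of $u_2$, in this way is a $\Co$-equivariant bijection from the embeddings of $J_1$ to those of $J_0$, or of $J_2$.
\end{proof}

\section{Application of the Torelli theorem}\label{sec:Torelli}

We fix $k$ and write $X$, $S$, $T$, $J$ for $X_k$, $S_{X_k}$, $T_k$, $J_k$. Let $R\subset L$ be the root lattice spanned by $J$.

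The Hodge isometries of $T$ are its rotations. They form a cyclic group $\mu\ni-1$, of order $4$ for $k=0$ and of order $2$ otherwise. This group acts faithfully on $T^\vee/T\cong S^\vee/S$. We put
\[
\Gamma:=\{\,g\in\OG^+(S)\mid \text{$g$ acts on $S^\vee/S$ by an element $\lambda(g)$ of $\mu$}\,\}.
\]
By the Torelli theorem \cite{PS} and the gluing of isometries \cite{Nik}, the group $\Aut(X)$ acts faithfully on $S$ and is the stabilizer of the ample cone in $\Gamma$. Thus
\begin{equation}\label{eq:Gamma}
\Gamma=W(S)\rtimes\Aut(X),
\end{equation}
and $\lambda$ gives the action of $\Aut(X)$ on $H^{2,0}(X)$.

\begin{lemma}\label{lem:emb}
We can identify $S$ with $R^\perp\subset L$ in such a way that $R=S^\perp$ and $D:=\CCC\cap\PPP_S$ is contained in the nef cone.
\end{lemma}

\begin{proof}
The diagram $J$ is a subdiagram of $E_8$, so $R$ embeds primitively in $E_8$. Its complement there has rank $2$ and the same discriminant group as $R$. For $k=0$ this group is $(\Z/6)^2$, so the complement is a unimodular lattice rescaled by $6$. For $k=1,2$ we have $J\subset E_7$, so the complement contains a root, and its determinant is $24$ or $15$. In each case it is $T(-1)$. Hence the complement of $R$ in $U\oplus E_8^{3}\cong L$, where $U$ is the hyperbolic plane, has the signature and the discriminant form of $S$. These invariants determine an even indefinite lattice whose rank exceeds the number of generators of its discriminant group by at least $2$ \cite[Corollary 1.13.3]{Nik}. So this complement is $S$.

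Take a Conway chamber containing a general point of the ample cone. By $(*)$, its simple roots include a base of $S^\perp$. By Proposition~\ref{prop:J}, an isometry of $L$ moves this chamber to $\CCC$ and this base to $J$. Then $D$ contains an ample class and lies on one side of the mirror of each root of $S$.
\end{proof}

We identify $S^\vee/S$ with $R^\vee/R$ by means of $L$. Let $\{j^\vee\}$ be the basis of $R^\vee$ dual to $J$. For each $A_n$ occurring in $J$, the elements of $R^\vee/R$ with $q_R=-n/(n+1)$ are exactly the classes $j^\vee$ of the end vertices of the components $A_n$. These classes generate $R^\vee/R$, and opposite ends have opposite classes. Hence the symmetry group of the diagram satisfies
\begin{equation}\label{eq:Sym}
\Sym(J)\cong\OG(q_R).
\end{equation}
In particular, every $g\in\Gamma$ extends uniquely to an isometry of $L$ preserving $J$, and $\mu$ acts on $J$. The element $-1$ reverses each component. For $k=0$, a generator of $\mu$ has order $4$ on the $3$-part of $T^\vee/T$ and is non-trivial on the $2$-part. It therefore permutes the four vertices of $2A_2$ cyclically and interchanges the two components $A_1$.

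\section{Borcherds' method}\label{sec:Borcherds}

\subsection{Chambers}
The mirrors of the roots of $L$ outside $R$ cut out a locally finite $\Gamma$-invariant family of hyperplanes in $\PPP_S$. From now on, a \emph{hyperplane} is a member of this family. The hyperplanes divide $\PPP_S$ into closed \emph{chambers}, whose faces of codimension $1$ are called \emph{walls}. The set $D$ is a chamber, with $p_J$ in its interior.

A component $A_n$ contributes $n(n+1)(n+2)/12$ to $-\delta_J^2$, so $p_J^2=5$, $15/2$, $12$ for $k=0,1,2$. We have $2\delta_J\in R$, and $\delta_J\in R$ for $k=2$. We put $a=a_k:=2p_J$ for $k=0,1$, and $a=a_2:=p_J$ for $k=2$. This is an ample class of square $20$, $30$ or $12$. Let $G:=\Aut(X,a)$.

\begin{proposition}\label{prop:chambers}
The group $\Gamma$ is transitive on the chambers, and the stabilizer of $D$ is $G$. There is an exact sequence
\[
1\longrightarrow\AAAA\longrightarrow G\overset{\lambda}{\longrightarrow}\mu\longrightarrow1 .
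\]
\end{proposition}

\begin{proof}
By $(*)$, any chamber $D'$ lies in a unique Conway chamber $\CCC'$ whose simple roots include $J$. By Proposition~\ref{prop:J}, some isometry of $L$ maps $\CCC'$ to $\CCC$ and fixes $J$ pointwise. Its restriction to $S$ belongs to $\Gamma$ and maps $D'$ to $D$.

If $g\in\Gamma$ preserves $D$, then its extension preserving $J$ preserves $\CCC$, and so it fixes $p_J$. Conversely, an element fixing $p_J$ preserves $D$ and the ample cone. Thus the stabilizer of $D$ is $G$, and it is identified with the group of elements of $\Co$ that preserve $J$ and act on it through $\mu$. Proposition~\ref{prop:J} now gives the exact sequence.
\end{proof}

\subsection{Walls}
By $(*)$, the walls of $D$ correspond to the points $x\in\Lambda\setminus J$ for which $K=J\cup\{x\}$ is a Dynkin diagram. The point $p_K$ lies in the relative interior of the wall. The \emph{type} of the wall is the set $\sigma\subset J$ of vertices joined to $x$. It determines the abstract diagram $K_\sigma\supset J$, and it contains at most one vertex of each component of $J$. Since these components are of type $A$, the map $\sigma\mapsto\sum_{j\in\sigma}j^\vee$ identifies the subsets with this property with the elements of $R^\vee/R$.

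The \emph{class} of the wall is the $\mu$-orbit of $\sigma$. It depends only on the hyperplane. Indeed, the roots orthogonal to the hyperplane span a lattice $R+\Z r$, in which $r$ is unique up to sign and modulo $R$, and the class is the $\mu$-orbit of $\intf{r,\cdot\,}$ in $R^\vee/R$. In this way every hyperplane, and so every wall of every chamber, has a class, which is invariant under $\Gamma$.

We call a class \emph{outer} if $\sigma=\emptyset$, or if $k=1$ and $\sigma=\{u_1,u_4\}$. Its hyperplanes are mirrors of roots of $S$. In the first case the root is $r_x$. In the second case $K_\sigma=D_5+A_2$, and it is the highest root of $D_5$.

The other orbits $\mu\sigma$ for which $K_\sigma$ is a Dynkin diagram are called \emph{inner}. Attaching a vertex to $J$ in all possible ways gives Table~\ref{table:classes}. (As a check, the numbers of subsets $\sigma$ are $36=31+1+4$, $24=20+2+2$ and $15=14+1+0$, where the summands count the inner, outer and non-Dynkin ones.) There are $n_k$ inner classes.

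A hyperplane of an inner class is not the mirror of a root of $S$. Otherwise $R\oplus A_1$ would have finite index in the lattice spanned by $K_\sigma$. Then $2\det R/|\det K_\sigma|$ would be the square of an integer, and the table shows that it is not.

\begin{table}[ht]
\[
\begin{array}{l|c|ccc}
K_\sigma&|\det|&k=0&k=1&k=2\\ \hline
3A_2+A_1&54&1\ (2)&&\\
A_3+A_2+2A_1&48&1\ (4)&&\\
A_3+2A_2&36&1\ (1)&1\ (1)&\\
2A_3+A_1&32&&1\ (2)&\\
A_4+A_2+A_1&30&2\ (8)&1\ (2)&\\
D_4+A_2+A_1&24&&1\ (1)&\\
A_4+A_3&20&&1\ (2)&1\ (2)\\
A_5+A_2&18&&1\ (2)&1\ (2)\\
A_6+A_1&14&&2\ (4)&\\
D_5+A_2&12&1\ (4)&&1\ (2)\\
A_7&8&&&2\ (4)\\
E_7&2&&2\ (4)&2\ (4)\\ \hline
A_5+2A_1&24&1\ (4)&&\\
D_6+A_1&8&&1\ (2)&\\
E_6+A_1&6&2\ (8)&&\\ \hline
\text{total}&&9\ (31)&11\ (20)&7\ (14)
\end{array}
\]
\caption{The numbers of inner classes (and of types $\sigma$)}\label{table:classes}
\end{table}

The classes with $K_\sigma=A_5+2A_1$, $D_6+A_1$ or $E_6+A_1$ are called \emph{exceptional}. The other inner classes are called \emph{ordinary}.

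\subsection{Orbits}

\begin{lemma}\label{lem:orbits}
If the class of $\sigma$ is ordinary and $K_\sigma\ne D_4+A_2+A_1$, then any two walls of $D$ of type $\sigma$ are equivalent under $\AAAA$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:J}, the $\AAAA$-orbits of walls of type $\sigma$ correspond to the $\Co$-orbits of embeddings of $K_\sigma$ into $\Lambda$. Their number depends only on the isomorphism class of $K_\sigma$. So it is enough to treat one pair $(k,\sigma)$ for each diagram.

We take the pairs in Table~\ref{table:orbits}. In all of them $0\notin\sigma$, so the point $x$ defining the wall has norm $4$. Put $m:=x\cdot c$ and $m_i:=x\cdot u_i$, so that $x\cdot\bar u_i=m-m_i$. These numbers are determined by $\sigma$. We have $m=2$ if $c\in\sigma$, and $m=3$ otherwise. For a vertex $v\ne0,c$ of $J$, we have $x\cdot v=1$ if $v\in\sigma$, and $x\cdot v=2$ otherwise. Let $s$ and $t$ be the sums of the coordinates of $x$ over $\OOO$ and over $\QQQ$. Then
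\begin{gather*}
x_i=m_1+m_2+m_3-2m_i\quad(i=1,2,3),\\
s=2m_1-4m_4,\qquad t=3(m_1+m_2+m_3)-s-8m .
\end{gather*}

\begin{table}[ht]
{\small
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{l|cl|crr|l}
K_\sigma&k&\sigma&x_1,x_2,x_3&s&t&\text{$x$ is determined by}\\ \hline
A_7&2&c,u_4&0,4,0&0&-4&\text{a point of }\QQQ\\
A_3+A_2+2A_1&1&\emptyset&2,2,2&-4&-2&\text{a secant, a point of }\QQQ\\
D_5+A_2&2&\bar u_2&2,2,2&-4&-2&\text{a secant, a point of }\QQQ\\
2A_3+A_1&1&c&2,2,2&-4&6&\text{a secant}\\
A_5+A_2&1&u_1,u_2&2,2,0&-6&-6&F\in[12;3]\\
E_7&1&c,u_1,u_2&2,2,0&-6&2&F\in[12;3],\text{ a point of }\QQQ\\
3A_2+A_1&0&u_2&1,3,1&0&-9&F\in[13;3]\\
A_4+A_2+A_1&1&u_2&1,3,1&-4&-5&F\in[13;1]\\
A_3+2A_2&1&u_1&3,1,1&-6&-3&F\in[23;0]\\
A_6+A_1&1&c,u_2&1,3,1&-4&3&F\in[3;1]\\
A_4+A_3&1&c,u_1&3,1,1&-6&5&\text{an external line}
\end{array}
\]
}
\caption{The points $x$ defining the walls}\label{table:orbits}
\end{table}

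The last column follows from the shapes of the vectors of norm $4$. In the first row there is one more non-zero entry, $-4$, in $\QQQ$. In the next five rows the support of $x$ is an octad. The values of $s$ and $t$ force the signs, except possibly for the choice of the point of this octad in $\QQQ$ whose sign differs from the other two. In the last five rows the remaining entries are $\pm1$, and the positions of $+1$ form a codeword. It is the indicated octad in the first three of them, and becomes the indicated octad on adding $\Omega\setminus B$ in the last two. In every row Lemma~\ref{lem:Golay} gives the transitivity.
\end{proof}

\begin{lemma}\label{lem:outer}
Let $k=1$ or $2$. Conjugation by an element of $G\setminus\AAAA$ interchanges the two conjugacy classes of subgroups of index $6$ in $\AAAA$.
\end{lemma}

\begin{proof}
Such an element interchanges the two types with $K_\sigma=A_4+A_3$. By Lemma~\ref{lem:orbits}, the walls of each type form one $\AAAA$-orbit. Representatives are as follows, where the entries $1^5$ or $-1^5$ in the last block lie on an external line.
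\[
\begin{array}{lll}
k=1,&\sigma=\{c,u_1\}:&(3,1,1\mid-1^6\mid-1^5,1^{10}),\\
k=1,&\sigma=\{0,u_1\}:&(4,2,2\mid2,-2^5\mid0),\\
k=2,&\sigma=\{0\}:&(1,5,1\mid-1^6\mid1^5,-1^{10}),\\
k=2,&\sigma=\{c\}:&(0,4,0\mid-4,0^5\mid0).
\end{array}
\]
For each $k$, one stabilizer is that of an external line and the other is that of a point of $\OOO$.
\end{proof}

\begin{proposition}\label{prop:ordinary}
Any two walls of the same ordinary class are equivalent under $\Gamma$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:chambers}, we may assume that they are walls of $D$ of the same type $\sigma$. By Lemma~\ref{lem:orbits}, only the case $k=1$, $\sigma=\{u_4\}$ remains. Here $(x_1,x_2,x_3)=(2,2,2)$, $s=0$ and $t=-6$. So $x$ is of the form
\begin{equation}\label{eq:D4}
(2,2,2\mid2,-2,0^4\mid-2^3,0^{12})\qquad\text{or}\qquad(2,2,2\mid0\mid2,-2^4,0^{10}),
\end{equation}
on a secant or an external line respectively. These are two $\AAAA$-orbits, by Lemma~\ref{lem:Golay}(a), and $G$ preserves their union. A vector of the first kind is fixed by a $3$-cycle of $\OOO$. By Lemma~\ref{lem:outer}, its image under an element of $G\setminus\AAAA$ is fixed by a product of two disjoint $3$-cycles, so it is of the second kind.
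\end{proof}

For the exceptional classes a weaker statement will be enough.

\begin{proposition}\label{prop:exceptional}
Any two hyperplanes of the same exceptional class are equivalent under $\Gamma$.
\end{proposition}

\begin{proof}
We may assume that they contain walls of $D$ of the same type, with diagrams $K$ and $K'$. The only proper even overlattices of $A_5+2A_1$ and $D_6+A_1$ are $E_6+A_1$ and $E_7$, which have more roots, and $E_6+A_1$ has none. By $(*)$, the lattices spanned by $K$ and $K'$ are therefore primitive in $L$. A negative-definite even lattice of rank $7$ has a unique primitive embedding in $L$ up to $\OG(L)$ \cite[Theorem 1.14.4]{Nik}. So some $g\in\OG(L)$ maps $K$ to $K'$ and fixes $J$ pointwise. One of $\pm g$ restricts to an element of $\Gamma$.
\end{proof}

\section{Involutions}\label{sec:invols}

\subsection{A criterion}

\begin{lemma}\label{lem:criterion}
Let $g$ be a non-symplectic involution of a $K3$ surface $X$ that preserves a genus one fibration $X\to\P^1$. Suppose that, in each of three fibers, $g$ preserves a non-empty proper subset of the set of components. Then $g$ is a double-plane involution.
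\end{lemma}

\begin{proof}
The involution $g$ fixes three points of the base, so it acts trivially there. It is not a translation on the general fiber, because it is not symplectic. Hence the smooth surface $Y:=X/\langle g\rangle$ is fibered over $\P^1$ with general fiber $\P^1$ and at least three reducible fibers. Irreducible curves on $X$ have square $\ge-2$, so irreducible curves on $Y$ have square $\ge-4$.

Blow $Y$ down along the fibers to a Hirzebruch surface $\F_n$. Changing the last contraction if necessary, we have $n>0$. So $Y$ has a section $Z$ with $-4\le Z^2\le-1$. Each reducible fiber can be blown down to its component meeting $Z$, which leaves $Z^2$ unchanged. If at the last step we contract the other one of the two remaining components, then $Z^2$ increases by $1$. With three fibers available, we can reach $Z^2=-1$. This gives a birational morphism $Y\to\F_1\to\P^2$.

The pull-back $h$ of a line to $X$ is nef with $h^2=2$, so $\dim|h|=2$. Thus $|h|$ defines the composite $X\to\P^2$, whose covering involution is $g$.
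\end{proof}

\subsection{Double-plane involutions}
We use the Niemeier lattices with root systems $4A_6$, $4D_6$, $4E_6$, $3E_8$ and $2A_7+2D_5$. The last one has the glue vector $[1112]$; see \cite[Table 16.1]{CS}. For a vector $\xi$ of a Niemeier lattice $N$, let $\Phi_\xi$ be the system of roots $\alpha\in N$ with $\intf{\alpha,\xi}$ even.

\begin{lemma}\label{lem:Niemeier}
Let $K$ be $J$, or a diagram in Table~\ref{table:classes} other than $D_4+A_2+A_1$. Then there are $N$ and $\xi$ such that the diagram of $\Phi_\xi$ is an orthogonal union $K\sqcup\Psi$, where $\Psi$ meets at least three irreducible components of the root system of $N$.
\end{lemma}

\begin{proof}
Suppose first that all components of $K$ are of type $A_n$ with $n\le6$. There are at most four of them. If a vector of $A_6\subset\Z^7$ has $0$, $2$, $4$ or $6$ odd coordinates, then the roots having even product with it form $A_6$, $A_1+A_4$, $A_3+A_2$ or $A_5$. So we can choose $\xi\in4A_6$ to produce the components of $K$ in distinct summands. A summand misses $\Psi$ only if it is used for $A_5$ or $A_6$, and this happens at most once.

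Four of the five other cases are as follows.
\[
\begin{array}{l|l|l|l}
K&N&\xi&\Phi_\xi\\ \hline
D_6+A_1&4D_6&\text{a root}&(D_4+2A_1)+3D_6\\
E_6+A_1&4E_6&\text{a root}&(A_5+A_1)+3E_6\\
E_7&3E_8&\text{a root}&(E_7+A_1)+2E_8\\
A_7&2A_7+2D_5&0&2A_7+2D_5
\end{array}
\]
For $K=D_5+A_2$, take $\xi$ in the coset $[1112]$ of $2A_7+2D_5$, with first component $\frac18(1^8)-(1,1,-1,0^5)$ and last component $(1^5)$. The first summand contributes $A_2+A_4$ to $\Phi_\xi$, and the last contributes $D_5$. The middle two also meet $\Phi_\xi$, because one of any three roots $\alpha$, $\beta$, $\alpha+\beta$ has even product with $\xi$.
\end{proof}

\begin{proposition}\label{prop:dp}
The group $G$ contains a double-plane involution. For each inner class with $K_\sigma\ne D_4+A_2+A_1$, some double-plane involution maps $D$ to the chamber adjacent to it across a wall of this class.
\end{proposition}

\begin{proof}
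Let $K$ be $J$ or $K_\sigma$, and take $N$, $\xi$, $\Psi$ from Lemma~\ref{lem:Niemeier}. Write $L=U\oplus N$, where $U$ has a basis of isotropic vectors $f,f'$ in the closure of $\PPP_L$ with $\intf{f,f'}=1$. Put $e:=2f'+\xi+nf$, with $n$ so large that $e^2>8$. The formulas
\[
\iota(f)=f,\qquad \iota(f')=f'+\xi-\tfrac12\xi^2f,\qquad \iota(y)=-y+\intf{y,\xi}f\quad(y\in N)
\]
define an involution $\iota\in\OG^+(L)$. It is $+1$ on the plane $\Pi$ spanned by $e$ and $f$, and $-1$ on $\Pi^\perp$. The roots in $\Pi^\perp$ are the vectors $\alpha-\frac12\intf{\alpha,\xi}f$ with $\alpha\in\Phi_\xi$. So they have a base $K\sqcup\Psi$.

Let $p=e+tf$ with $t\ge0$. The projection of $f$ to the negative-definite space $p^\perp$ has square $-4/p^2$. By the Cauchy--Schwarz inequality, a root $r$ orthogonal to $p$ satisfies $\intf{r,f}^2\le8/p^2<1$, and hence lies in $\Pi^\perp$. Therefore the Conway chamber that contains $e$ and corresponds to the base $K\sqcup\Psi$ contains the whole ray $e+tf$. We move all these data by an isometry of $L$. By Proposition~\ref{prop:J}, we may assume that this chamber is $\CCC$ and that the subdiagram $J$ of $K$ is our $J\subset\Lambda$, vertex by vertex. Then the ray lies in $D$. So $f$ is a primitive nef isotropic vector of $S$, and it defines a genus one fibration of $X$.

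Let $\omega_K$ and $\omega_\Psi$ be the longest elements of the Weyl groups of $K$ and $\Psi$. The involutions $\omega_K$, $\omega_\Psi$, $\iota$ commute. Their product $\theta$ fixes $e$ and preserves $K$ and $\Psi$. By $(*)$ it preserves $\CCC$, so it fixes $p_K$. We put
\[
g:=\omega_\Psi\,\iota=\omega_K\,\theta .
\]
This involution fixes $f$ and $p_K$, and it is $-1$ on the span of $K$. Hence it restricts to an element of $\Gamma$ with $\lambda(g)=-1$. The point $p_K\in D$ is orthogonal to no root of $S$, so it is ample. Thus $g$ is a non-symplectic involution of $X$. If $K=J$, then $g\in G$. If $K=K_\sigma$, then $g$ fixes an interior point of a wall of $D$ of type $\sigma$ and negates its normal vector. So it maps $D$ to the chamber adjacent across this wall.

The roots in $\Psi$ lie in $S$ and define walls of $D$, hence facets of the nef cone. So they are classes of smooth rational curves. They are orthogonal to $f$, so these curves lie in fibers. Since $g=-\omega_\Psi$ on $\Psi$, it preserves each connected component of $\Psi$. Such a component is negative-definite, so it is a proper subset of the set of components of a fiber. Finally, a reducible fiber is connected, so its components map into a single irreducible root system of $f^\perp/\Z f\cong N$. Hence $\Psi$ meets at least three fibers, and Lemma~\ref{lem:criterion} applies.
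\end{proof}

\subsection{The symplectic involution}

\begin{proposition}\label{prop:symp}
Let $k=1$. Some symplectic involution maps $D$ to the chamber adjacent to it across a wall with $K_\sigma=D_4+A_2+A_1$.
\end{proposition}

\begin{proof}
Let $x$ be a vector of the first kind in \eqref{eq:D4}, and put $K:=J\cup\{x\}$. Let $\theta\in\AAAA_8$ be the product of $(2\,3)$ and a transposition of two points of $\OOO$ where $x$ vanishes. Then $\theta$ preserves the secant supporting $x$. It fixes $0,c,u_1,u_4,x$ and interchanges $u_2$ and $u_3$.

Let $\omega$ be the element $-1$ of the Weyl group of $D_4=\{u_2,u_3,u_4,x\}$. It commutes with $\theta$, so $g:=\omega\theta$ is an involution. On $R$ it acts as the longest element of $W(A_3)$. Hence $g$ restricts to an element of $\Gamma$ with $\lambda(g)=1$. It fixes the ample class $p_K$. The normal vector of the wall is the projection of $r_x$ to $S\otimes\R$, which is fixed by $\theta$ and negated by $\omega$.
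\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:ab}}\label{sec:proof}

\subsection{The finite groups}
Proposition~\ref{prop:chambers} gives the order of $G$ and its symplectic subgroup. We use the following facts from \cite{Atlas}. The group $\Aut(\AAAA_6)/\AAAA_6$ is $(\Z/2)^2$, and the three intermediate groups are $\SSSS_6$, $\PGL_2(\F_9)$ and $M_{10}$. The last two interchange the two classes of subgroups of index $6$ in $\AAAA_6$. The least order of an element outside $\AAAA_6$ in these three groups is $2$, $2$ and $4$, respectively.

The $45$ involutions of $\AAAA_6$ form one conjugacy class, and so do the $36$ involutions of $\PGL_2(\F_9)\setminus\AAAA_6$. Each of these two groups is generated by three members of this class. Indeed, two suitable members generate a dihedral group of order $10$. The maximal subgroups containing it are two copies of $\AAAA_5$ in the first case, and one dihedral group of order $20$ in the second. They do not cover the class.

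Let $k=1$ or $2$. By Lemma~\ref{lem:outer}, $G$ is $\PGL_2(\F_9)$ or $M_{10}$. By Proposition~\ref{prop:dp}, there is a double-plane involution in $G\setminus\AAAA$. Hence $G\cong\PGL_2(\F_9)$, and three conjugates of this involution generate $G$.

Let $k=0$. The subgroup $G':=\lambda^{-1}(\pm1)$ is generated by $\AAAA$ and a square, so it acts on $\AAAA$ by inner automorphisms. Hence $G'=\AAAA\times\langle\varepsilon\rangle$, where $\varepsilon$ is an involution. It generates the center of $G'$, so it is central in $G$.

The permutation representations of $\AAAA$ on $\OOO$ and $\QQQ$ decompose as $1+5$ and $1+5'+9$, where $5$, $5'$, $9$ are distinct and absolutely irreducible. The representation $L\otimes\R$ is the sum of $\R^\Omega$ and two trivial ones, and $\AAAA$ fixes $R$. Therefore
\[
S\otimes\R=\R a\oplus5\oplus5'\oplus9 .
\]
The centralizer of $\AAAA$ in $G$ acts on the summands by signs, and it embeds in the cyclic group $\mu$. So it equals $\langle\varepsilon\rangle$, which is thus the center of $G$. The group $G$ embeds in $\Aut(\AAAA)\times\mu$, and each coset of $\AAAA$ in $\Aut(\AAAA)$ contains an element of order dividing $4$. Hence a generator of $\mu$ lifts to an element $\rho\in G$ of order $4$. It is purely non-symplectic.

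The fixed locus of $\varepsilon$ is empty or an $\AAAA$-invariant smooth curve. Suppose that it is a curve. Its class is $ma$ with an integer $m\ge1$, since $a^2=20$ implies that $a$ is primitive. This class is the pull-back of $-K_Y$ from $Y:=X/\langle\varepsilon\rangle$. So $Y$ is a del Pezzo surface of degree $10m^2>9$, which is impossible. Therefore $\varepsilon$ is an Enriques involution.

The other non-symplectic involutions of $G$ are the elements $\varepsilon t$, where $t\in\AAAA$ is an involution. They are all conjugate. By Proposition~\ref{prop:dp} they are double-plane involutions, so $\varepsilon$ is the only Enriques involution in $G$. Let $t_1,t_2,t_3$ be involutions generating $\AAAA$. The group generated by the $\varepsilon t_i$ has commutator subgroup $\AAAA$, so it is $G'$. Together with $\rho$, they generate $G$.

\subsection{The full groups}
For each of the $n_k$ inner classes, choose one involution as in Proposition~\ref{prop:dp} or~\ref{prop:symp}. Let $\Gamma'\subset\Gamma$ be generated by these involutions, $G$ and $W(S)$. By \eqref{eq:Gamma}, it remains to prove that $\Gamma'=\Gamma$.

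We call the wall between adjacent chambers $gD$ and $g'D$ \emph{good} if $g^{-1}g'\in\Gamma'$. This is well defined because $G\subset\Gamma'$, and it is invariant under $\Gamma$. Any two chambers are connected by a chain of adjacent ones, so it is enough to show that all walls are good. Walls of outer classes are good because $W(S)\subset\Gamma'$. Walls of ordinary classes are good by Proposition~\ref{prop:ordinary}. By Proposition~\ref{prop:exceptional}, each hyperplane of an exceptional class contains a good wall. The next lemma therefore completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
Let $H$ be a hyperplane of an exceptional class. If one wall in $H$ is good, then all walls in $H$ are good.
\end{lemma}

\begin{proof}
The walls in $H$ tessellate $H$. So it is enough to compare two of them that share a face $E$ of codimension $2$ in $\PPP_S$. We may assume that the first is a wall of $D$, with diagram $K$. By $(*)$, the root system $\Phi$ orthogonal to $E$ has a base obtained by adding one vertex to $K$. The possibilities are as follows.
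\[
\begin{array}{l|l|l|l}
K&\text{(a)}&\text{(b)}&\text{(c)}\\ \hline
D_6+A_1&D_6+2A_1,\ E_7+A_1,\ D_8&&D_6+A_2,\ D_7+A_1\\
E_6+A_1&E_7+A_1,\ E_8&&E_6+2A_1,\ E_6+A_2\\
A_5+2A_1&D_6+2A_1,\ E_7+A_1,\ D_8&E_6+2A_1&\text{sums of systems }A_n
\end{array}
\]

In case (a), the Weyl group of $\Phi$ contains $-1$. This element restricts to an element of $\Gamma$ that fixes $E$ pointwise and negates its normal plane. It interchanges the two walls.

In case (b), the highest root of $E_6$ is orthogonal to $K$, so it lies in $S$. Its reflection preserves $H$ and interchanges the two walls.

In case (c), we claim that $H$ is the only hyperplane of an exceptional class through $E$. Let $H'$ be such a hyperplane, and let $M\subset\Phi$ be the largest component of the root system orthogonal to $H'$. Then $H'$ is the orthogonal complement of $M$ in $\PPP_S$, so it is enough to see that $M$ lies in the span of $K$. This is clear when $\Phi$ is $D_6+A_2$, $E_6+2A_1$ or $E_6+A_2$. When $\Phi=D_7+A_1$, the system $M$ is a $D_6$ containing $A_3+A_2\subset J$. It is unique, because these roots already involve six of the seven coordinates of $D_7$. When all components of $\Phi$ are of type $A$, the system $M$ is an $A_5$ containing $2A_2\subset J$. It is again determined by the six coordinates that these roots involve. This proves the claim.

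Now go once around a general point of $E$, through chambers $g_0D,\dots,g_lD$ with $g_l=g_0$. The product of the elements $g_{i-1}^{-1}g_i$ is $1$. By the claim, they all lie in $\Gamma'$, except possibly the two that belong to the walls in $H$. So if one of these two lies in $\Gamma'$, the other does as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ab}]
For each inner class, count modulo $2$ the hyperplanes of this class that separate $D$ from $gD$. Since classes are $\Gamma$-invariant, we obtain a homomorphism $\chi\colon\Aut(X)\to(\Z/2)^{n_k}$. It is trivial on $G$, and it maps the $n_k$ chosen involutions to the standard basis. This proves the first assertion. It also shows that $(\lambda,\chi)$ maps $\Aut(X)$ onto $\mu\times(\Z/2)^{n_k}$. On the other hand, $\Aut(X)$ is generated by $n_k$ involutions and by $G$, whose abelianization is $\mu$. So the abelianization of $\Aut(X)$ has order at most $|\mu|\,2^{n_k}$.
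\end{proof}

\end{document}
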